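\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Kronecker moduli and semisimple quantum cohomology]
{Prime numbers, Kronecker moduli and semisimple quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

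\begin{abstract}
Galkin, Leung, Li and Xiong found an obstruction to the semisimplicity of small quantum cohomology in terms of Betti numbers and the Fano index. Belmans and Reineke applied it to the Kronecker moduli spaces $M_m(2,m)$ with $m$ odd. We decide semisimplicity for all the spaces $M_m(2,e)$ with $m$ odd. For odd $3\leq e\leq m$, it holds exactly when $m$ has no divisor between $5$ and $e$. The proof is $2$-adic. For arbitrary dimension vectors $(d,e)$ we give an arithmetic obstruction that applies even when all index-periodic Betti numbers are equal, and we show that semisimplicity is eventually periodic in $m$.
\end{abstract}

\maketitle

\section*{Highlights}
\begin{itemize}
\item An odd integer $m\geq 11$ is prime if and only if the small quantum cohomology of the Fano manifold $M_m(2,m-2)$ is semisimple. The Betti number test is passed for every such $m$.
\item For fixed $d\geq 2$, the density of those $m$ for which $M_m(d,e)$ has semisimple small quantum cohomology exists, and it tends to zero as $e$ grows.
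\item Nilpotent elements come from cusps of polynomial curves on a cluster surface. For $d=2$ and odd $m$, a cusp forces a sum of roots of unity to vanish modulo $2$.
\end{itemize}

\section{Introduction}

Let $X$ be a Fano manifold of Picard number one and index $r$, without odd cohomology. Its small quantum cohomology $QH^*(X)=(H^*(X)\otimes\C[q],\star)$ is graded with $\deg q=r$. We call it \emph{semisimple} if the finite-dimensional algebra $QH^\bullet(X):=QH^*(X)|_{q=1}$ has no nonzero nilpotent element. In that case the big quantum cohomology is generically semisimple as well. This is the property that enters Dubrovin's conjecture \cite{Dub} and the Givental--Teleman reconstruction of higher genus invariants \cite{Tel}.

The main known obstructions are of a topological nature. The cohomology has to be Hodge--Tate \cite{BaMa,HMT}, and the degrees of its defining relations are restricted \cite{ChPe}. More recently, Galkin, Leung, Li and Xiong considered the index-periodic Betti numbers $\tilde b_i(X)=\sum_{j\equiv i\bmod r}b_{2j}(X)$ and proved the following.

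\begin{prop}[\cite{GLLX}]\label{prop:GLLX}
If $QH^*(X)$ is semisimple, then $\tilde b_i(X)\leq \tilde b_{ki}(X)$ for all integers $i$ and $k$.
\end{prop}

\noindent This test accounts for $13$ of the $14$ exceptional Grassmannians listed there as non-semisimple. One would like to know how close it is to being sufficient, and what decides semisimplicity when it is passed.

We study these questions for Kronecker moduli. For $m\geq3$ and coprime $d,e\geq 1$, let $M_m(d,e)$ be the moduli space of stable $m$-tuples of linear maps $\C^d\to\C^e$. When it has positive dimension, it is a Fano manifold of dimension $mde-d^2-e^2+1$, Picard number one and index $m$ \cite[Corollary 5.2]{FRS}, and it is Hodge--Tate \cite{KW}. There are isomorphisms $M_m(e,d)\cong M_m(d,e)\cong M_m(d,md-e)$; see for instance \cite{ACMR}. So we may assume $d\leq e\leq md/2$. For $d=1$ we get the Grassmannian $Gr(e,m)$, whose quantum cohomology is semisimple. Throughout the paper we therefore assume
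\begin{equation}\label{eq:range}
\gcd(d,e)=1,\qquad 2\leq d<e\leq md/2.
\end{equation}

Two earlier results are closest to ours. Meng \cite{Meng} proved that $QH^*(M_3(2,3))$ is semisimple. In the appendix of \cite{GLLX}, Belmans and Reineke deduced from Proposition \ref{prop:GLLX} that $QH^*(M_m(2,m))$ is not semisimple for odd $m\geq5$. Our main result contains both and settles all remaining cases with $d=2$ and $m$ odd. It follows from \textbf{Theorem \ref{thm:nonss}} and \textbf{Theorem \ref{thm:ss}}.

\begin{thm}\label{main:two}
Let $3\leq e\leq m$ be odd integers. Then $QH^*(M_m(2,e))$ is semisimple if and only if $m$ has no divisor $\ell$ with $5\leq \ell\leq e$.
\end{thm}

Table \ref{tab} shows the first cases.

\begin{table}[h]
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
m&3&5&7&9&11&13&15&17&19&21&23&25&27\\\hline
e_{\max}&3&3&5&7&9&11&3&15&17&5&21&3&7\\\hline
\end{array}
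$$
\caption{For odd $e\leq m$, the ring $QH^*(M_m(2,e))$ is semisimple exactly when $e\leq e_{\max}$.}\label{tab}
\end{table}

When $m$ is coprime to $de$, the numbers $\tilde b_i(M_m(d,e))$ are all equal (Proposition \ref{prop:betti}), so Proposition \ref{prop:GLLX} gives no information. Theorem \ref{main:two} shows that both outcomes occur infinitely often in this range.

\begin{cor}\label{cor:prime}
Let $m\geq 11$ be odd and $X=M_m(2,m-2)$. The index-periodic Betti numbers of $X$ are all equal, and $QH^*(X)$ is semisimple if and only if $m$ is prime.
\end{cor}

The obstruction in Theorem \ref{main:two} exists for every $d$, and for large $m$ the answer is always given by divisibility conditions. These two facts are proved in \textbf{Theorem \ref{thm:nonss}} and \textbf{Theorem \ref{thm:periodic}}.

\begin{thm}\label{main:general}
Let $2\leq d<e$ be coprime, and let $m\geq 2e/d$.
\begin{enumerate}
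\item If $m$ has a divisor $\ell$ coprime to $d$ with $d+2\leq\ell\leq e/(d-1)$, then $QH^*(M_m(d,e))$ is not semisimple.
\item There is a finite set $L(d,e)$ of positive integers with the following property. For all sufficiently large $m$, the ring $QH^*(M_m(d,e))$ is semisimple if and only if no element of $L(d,e)$ divides $m$.
\end{enumerate}
\end{thm}

\noindent By part (2), the set of $m$ for which $QH^*(M_m(d,e))$ is semisimple has a natural density. By part (1), this density is at most $\prod(1-1/p)$, the product over primes $d+2\leq p\leq e/(d-1)$. For fixed $d$ the bound tends to zero as $e\to\infty$.

\begin{remark}
Prime numbers have appeared in a related context. Cotti \cite{Cot} showed that quantum multiplication by $c_1$ on $Gr(k,n)$ has a multiple eigenvalue exactly when $\min(k,n-k)$ is at least the least prime factor of $n$. For Grassmannians the ring itself is always semisimple.
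\end{remark}

\begin{remark}
We do not obtain a classification for all Kronecker moduli. For even $m$ we prove only the ``only if'' part of Theorem \ref{main:two}; Remark \ref{rmk:even} shows where the other direction breaks down. For $d\geq3$ we prove no case of semisimplicity, and we do not determine $L(d,e)$.
\end{remark}

Let us describe the method. We first identify $\operatorname{Spec}QH^\bullet(M_m(d,e))$ with a scheme of pairs of monic polynomials $P,Q$ of degrees $d,e$ satisfying
$$P^m\equiv 1\pmod Q,\qquad Q^m\equiv\text{constant}\pmod P.$$
This step uses known techniques, namely abelianization \cite{ES,Webb} and quantum tautological classes \cite{PSZ}. That Chern polynomials should satisfy cluster exchange relations is an idea of Benini, Park and Zhao \cite{BPZ}, developed for quasimaps by Zhang and Zhou \cite{ZZ}. Each pair $(P,Q)$ defines a polynomial curve on a cluster surface, which fits the relation between Kronecker moduli and curve counts found in \cite{GP,RW}. The scheme is non-reduced exactly at the curves that are not immersed, just as for rational curves on K3 surfaces \cite{Bea,FGS}.

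The main difficulty is to exclude such curves, since the equations cannot in general be solved explicitly. For $d=2$ and odd $m$ we show that a non-immersed curve is integral at every place above $2$, and we compare three coefficients in a norm identity. The idea of proving transversality by integrality at a well-chosen prime is due to Gleason in complex dynamics; see \cite{Eps}.

Section 2 contains the presentation of the quantum cohomology and the resulting criterion. Theorem \ref{main:general} is proved in Section 3. Section 4 contains the $2$-adic argument, which completes the proof of Theorem \ref{main:two}.

\section{A criterion for the semisimplicity}

Cohomology has complex coefficients and is graded by complex degree. We write $\mu_n\subset\C^*$ for the group of $n$-th roots of unity.

\subsection{Kronecker moduli}
Write $M=M_m(d,e)=V\git G$, where
$$V=\operatorname{Hom}(\C^d,\C^e)^{\oplus m},\qquad G=(GL_d\times GL_e)/\C^*.$$
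Let $T\subset G$ be the diagonal torus and $W=S_d\times S_e$ the Weyl group. The weights of $V$ are $u_{ij}=y_j-x_i$ for $1\leq i\leq d$ and $1\leq j\leq e$, each with multiplicity $m$. The stability condition is $\theta=\sum_{i,j}u_{ij}$. Since $d$ and $e$ are coprime, for both $G$ and $T$ every semistable point is stable and has trivial stabilizer.

We identify the ring $S=H^*(BT)$, which is generated by the $u_{ij}$, with $\C[x,y]/(x_1+\dots+x_d)$. Then $S^W=H^*(BG)$ is the coordinate ring of the affine space of pairs
$$P(t)=\prod_{i=1}^d(t-x_i),\qquad Q(t)=\prod_{j=1}^e(t-y_j)$$
of monic polynomials in which $P$ is \emph{centered}, that is, has no term $t^{d-1}$.

Let $\Delta\in S$ be the product of the positive roots. Define the $S^W$-linear map
$$\partial:S\to S^W,\qquad \partial f=\Delta^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,wf.$$
Recall that $S$ is a free $S^W$-module and that $(f,f')\mapsto\partial(ff')$ is a perfect pairing on it.

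\begin{prop}[\cite{ES,Fra,KW}]\label{prop:classical}
The Kirwan map $S^W\to H^*(M)$ is surjective. Its kernel is $\partial\fa$, where $\fa\subset S$ is the ideal generated by the products
$$f_{I,J}=\prod_{i\in I,\ j\notin J}u_{ij}^m$$
for all $I\subset\{1,\dots,d\}$ and $J\subset\{1,\dots,e\}$ with $e|I|>d|J|$.
\end{prop}

\subsection{Quantum cohomology}
Let $\Lambda$ be the cocharacter lattice of $T$, and let $z$ be a variable of degree one. For $\lambda\in\Lambda$, denote by $f\mapsto f^\lambda$ the $\C[z]$-algebra automorphism of $S[z]$ that sends each character $u$ to $u+\langle u,\lambda\rangle z$. Let $2\rho$ be the sum of the positive roots, and put
$$
\chi(\lambda)=(-1)^{\langle 2\rho,\lambda\rangle}q^{\langle\theta,\lambda\rangle},\qquad
I_\lambda=\prod_{i,j}\left(\frac{\prod_{k\leq0}(u_{ij}+kz)}{\prod_{k\leq\langle u_{ij},\lambda\rangle}(u_{ij}+kz)}\right)^{m}\in H^*(V\git T)[z^{\pm1}].
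$$
The function $\chi$ is multiplicative and $W$-invariant. The $I_\lambda$ are the coefficients of the $I$-function of the toric variety $V\git T$. They vanish unless $\lambda=0$ or $\langle\theta,\lambda\rangle>0$, and only finitely many are nonzero for each value of $\langle\theta,\lambda\rangle$. So we can define a $\C[q,z]$-linear map on $S[q,z]$ by
$$\Psi(f)=\sum_{\lambda\in\Lambda}\chi(\lambda)f^\lambda I_\lambda .$$

The next statement collects what we need from quasimap theory. The construction is the cohomological version of the one in \cite{PSZ}; see also \cite{ZZ}.

\begin{prop}\label{prop:kirwan}
There is a surjective homomorphism of graded $\C[q]$-algebras $\kappa:S^W[q]\to QH^*(M)$ with the following property. If $p\in S^W[q,z]$ and $\Psi(\Delta p)=0$, then $\kappa(p|_{z=0})=0$.
\end{prop}

\begin{proof}
We use $0^+$-stable quasimaps of genus zero \cite{CKM}. Since $\deg q=m\geq2$, homogeneity shows that the small $I$-function of $M$ is $1+O(z^{-2})$. By the wall-crossing theorem \cite{Zhou}, the three-point quasimap invariants are therefore the Gromov--Witten invariants that define $\star$.

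Let $\mathcal Q_k(n)$ be the space of quasimaps of degree $n$ with a parametrized component $\PP^1$ and $k$ markings lying over $k$ prescribed distinct points of $\PP^1$. It is proper and carries a virtual class \cite[Section 7.2]{CKM}. The domain curves have no unmarked rational tails. Hence any further point $o\in\PP^1$ gives an evaluation map $\mathrm{ev}_o$ to the stack $[V/G]$, whose cohomology is $S^W$. For $p\in S^W$, use the Poincar\'e pairing to define a class $\kappa(p)$ and an operator $\mathsf A_p$ by
\begin{align*}
(\kappa(p),\gamma)&=\sum_nq^n\int_{[\mathcal Q_1(n)]^{\rm vir}}\mathrm{ev}_o^*p\cup \mathrm{ev}_1^*\gamma,\\
(\mathsf A_p\gamma_1,\gamma_2)&=\sum_nq^n\int_{[\mathcal Q_2(n)]^{\rm vir}}\mathrm{ev}_o^*p\cup \mathrm{ev}_1^*\gamma_1\cup\mathrm{ev}_2^*\gamma_2 .
\end{align*}
The map $\kappa$ preserves degrees and reduces to the Kirwan map modulo $q$. So its $\C[q]$-linear extension is surjective.

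Let the two prescribed points of $\mathcal Q_2(n)$ collide. The splitting property of the virtual classes gives $(\mathsf A_p\gamma_1,\gamma_2)=(\kappa(p),\gamma_1\star\gamma_2)$, that is, $\mathsf A_p=\kappa(p)\star$. Next, $\mathcal Q_2(n)$ together with $o$ is the space of unparametrized quasimaps with two ordinary markings and one marking of infinitesimal weight \cite{CK2}. The analogous space with two markings of infinitesimal weight maps to the Losev--Manin space $\overline M_{0,2|2}\cong\PP^1$. Compare its fiber over the point where these two markings coincide with its fiber over a nodal curve. By splitting again, $\mathsf A_{pp'}=\mathsf A_p\mathsf A_{p'}$. Thus $\kappa$ is multiplicative. Also $\kappa(1)=1$ for degree reasons.

Finally, place $o$ at $0$ and the marking of $\mathcal Q_1(n)$ over $\infty$. Let $\C^*$ rotate $\PP^1$, with equivariant parameter $z$. By properness, the equivariant version $\kappa_z(p)$ of $\kappa(p)$ is polynomial in $z$, and it specializes to $\kappa(p)$ at $z=0$. Virtual localization, as in \cite[Section 5]{CK1}, gives $\kappa_z(p)=\mathsf S\,\Phi(p)$. Here $\mathsf S$ is the contribution of the components over $\infty$, an operator independent of $p$. The series $\Phi(p)$ is the contribution of the base point at $0$. It is $z$ times the derivative at the origin, in the direction $p$, of the big $I$-function of \cite{CK2}. Webb's formula for the big $I$-function of a quotient of a vector space \cite[Section 6]{Webb} gives
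$$\Delta\cup g^*\Phi(p)=\Psi(\Delta p)|_{V^{s}/T},$$
where $V^s$ is the $G$-stable locus and $g:V^s/T\to M$ is the projection. The map $\gamma\mapsto\Delta\cup g^*\gamma$ is injective, because $\Delta$ restricts to a nonzero top class on the fibers $G/T$. All these identities extend $\C[q,z]$-linearly. Hence $\Psi(\Delta p)=0$ implies $\Phi(p)=0$, and so $\kappa_z(p)=0$.
\end{proof}

For $\alpha,\beta\in\C^*$, let $\cZ(\alpha,\beta)\subset\operatorname{Spec}S^W$ be the closed subscheme defined by
\begin{equation}\label{eq:bethe}
P^m\equiv\beta\pmod Q,\qquad Q^m\equiv\alpha\pmod P.
\end{equation}
Its ideal $\fb(\alpha,\beta)$ is generated by the coefficients of the remainders of $P^m-\beta$ modulo $Q$ and of $Q^m-\alpha$ modulo $P$. Each of the sets $\{1,y_j,\dots,y_j^{e-1}\}$ and $\{1,x_i,\dots,x_i^{d-1}\}$ extends to a basis of $S$ over $S^W$. So for any ideal $\fk\subset S^W$ we have
\begin{equation}\label{eq:roots}
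\fb(\alpha,\beta)\subset\fk\iff P(y_j)^m-\beta\in\fk S\ \text{ and }\ Q(x_i)^m-\alpha\in\fk S\ \text{ for all }i,j.
\end{equation}
In particular, on $\cZ(\alpha,\beta)$ the resultant $\varrho=\prod_{i,j}u_{ij}\in S^W$ satisfies
\begin{equation}\label{eq:res}
\varrho^m=\beta^e=(-1)^{dem}\alpha^d .
\end{equation}

\begin{prop}\label{prop:presentation}
If $\beta^e=(-1)^{dem}\alpha^d$, then $\cZ(\alpha,\beta)\cong\operatorname{Spec}QH^\bullet(M)$. Otherwise $\cZ(\alpha,\beta)$ is empty.
\end{prop}

\begin{proof}
The second claim follows from \eqref{eq:res}. Let $\fk$ be the kernel of the surjection $S^W\to QH^\bullet(M)$ induced by $\kappa$.

We first show that $\fk$ contains one of the ideals $\fb(\alpha,\beta)$. Let $\nu\in\Lambda$ satisfy $\langle u_{ij},\nu\rangle\in\{0,1\}$ for all $i,j$. Let $F_\nu$ be the product of the $u_{ij}^m$ with $\langle u_{ij},\nu\rangle=1$. By the definition of $I_\lambda$, we have $F_\nu^\lambda I_\lambda=I_{\lambda-\nu}$ for all $\lambda$. Shifting the summation index gives
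$$\Psi(fF_\nu)=\chi(\nu)\Psi(f^\nu)\qquad\text{for all }f\in S.$$
Apply this to each pair $(wf,w\nu)$ and take the alternating sum over $w\in W$. Since $\chi$ is $W$-invariant, we obtain
$$\Psi\big(\Delta\cdot\partial(fF_\nu-\chi(\nu)f^\nu)\big)=0.$$
Put $\epsilon=\chi(\nu)|_{q=1}=\pm1$. By Proposition \ref{prop:kirwan}, $\partial\big(f\cdot(F_\nu-\epsilon)\big)\in\fk$ for all $f\in S$. As the pairing defined by $\partial$ is perfect, $F_\nu-\epsilon\in\fk S$.

The cocharacter dual to $y_j$ gives $F_\nu=P(y_j)^m$. The negative of the cocharacter dual to $x_i$ gives $F_\nu=(-1)^{em}Q(x_i)^m$. The signs $\epsilon$ do not depend on $j$ or on $i$, respectively. By \eqref{eq:roots}, there are $\alpha_0,\beta_0\in\{\pm1\}$ with $\fb:=\fb(\alpha_0,\beta_0)\subset\fk$.

Next we show that $\dim S^W/\fb\leq\dim H^*(M)$, which forces $\fb=\fk$. Take $I,J$ with $e|I|>d|J|$, and put $f'_{I,J}=\prod_{i\notin I,\,j\in J}u_{ij}^m$. In $S$ we have
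$$f_{I,J}\prod_{j\in J}P(y_j)^m=\pm f'_{I,J}\prod_{i\in I}Q(x_i)^m .$$
Hence $f_{I,J}\pm f'_{I,J}\in\fb S$ for a suitable sign. It follows that $\partial(ff_{I,J})\pm\partial(ff'_{I,J})\in\fb$ for every homogeneous $f\in S$. Moreover,
$$\deg f_{I,J}-\deg f'_{I,J}=m(e|I|-d|J|)>0.$$
So the ideal of top-degree forms of $\fb$ contains $\partial\fa$. The inequality now follows from Proposition \ref{prop:classical}.

We have shown that $\cZ(\alpha_0,\beta_0)\cong\operatorname{Spec}QH^\bullet(M)$. In particular this scheme is nonempty, so $(\alpha_0,\beta_0)$ lies on the curve $\beta^e=(-1)^{dem}\alpha^d$ in $(\C^*)^2$. Multiplying all roots by $s\in\C^*$ identifies $\cZ(\alpha,\beta)$ with $\cZ(s^{em}\alpha,s^{dm}\beta)$. This action is transitive on the curve, because $\gcd(d,e)=1$.
\end{proof}

\subsection{Cusps}
\begin{defn}
A \emph{Bethe pair} consists of monic polynomials $P,Q\in\C[t]$ of degrees $d,e$, with $P$ centered, such that
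\begin{equation}\label{eq:exchange}
P^m-1=QA,\qquad Q^m-\alpha=PB
\end{equation}
for some $\alpha\in\C^*$ and $A,B\in\C[t]$. A \emph{cusp} of the pair is a common zero of the derivatives $P',Q',A',B'$.
\end{defn}

In other words, a cusp is a point where the map $t\mapsto(P,Q,A,B)$ to the affine surface defined by \eqref{eq:exchange} is not an immersion. Note that $P$ and $Q$ are coprime.

\begin{prop}\label{prop:cusp}
The ring $QH^*(M)$ is semisimple if and only if no Bethe pair has a cusp.
\end{prop}

\begin{proof}
Bethe pairs are the points of the schemes $\cZ(\alpha,1)$. By Proposition \ref{prop:presentation}, it suffices to show that the tangent space of $\cZ(\alpha,1)$ at $(P,Q)$ is nonzero exactly when the pair has a cusp.

A tangent vector is a pair of polynomials $(\dot P,\dot Q)$, of degrees at most $d-2$ and $e-1$, such that
\begin{equation}\label{eq:tangent}
mP^{m-1}\dot P=\dot QA+Q\dot A,\qquad mQ^{m-1}\dot Q=\dot PB+P\dot B
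\end{equation}
for some polynomials $\dot A,\dot B$. The derivatives $P',Q',A',B'$ satisfy the same two equations. If $t_0$ is a cusp, dividing them by $t-t_0$ gives a nonzero tangent vector.

Conversely, take a nonzero tangent vector and put $\Omega=\dot PQ'-\dot QP'$. The two sets of equations give
$$mP^{m-1}\Omega=Q(\dot AQ'-\dot QA'),\qquad mQ^{m-1}\Omega=P(\dot PB'-\dot BP').$$
So $PQ$ divides $\Omega$. Since $\deg\Omega<d+e$, we get $\Omega=0$. Thus $\dot P=vP'$ and $\dot Q=vQ'$ for a nonzero rational function $v$, and \eqref{eq:tangent} gives $\dot A=vA'$ and $\dot B=vB'$. The function $v=\dot P/P'$ vanishes at infinity, so it has a pole $t_0\in\C$. All four derivatives vanish at $t_0$.
\end{proof}

\subsection{First applications}
\begin{prop}\label{prop:betti}
If $\gcd(m,de)=1$, then $\tilde b_i(M)$ is independent of $i$.
\end{prop}

\begin{proof}
The algebra $QH^\bullet(M)$ is $\Z/m$-graded, with pieces of dimensions $\tilde b_i(M)$. The element $\kappa(\varrho)$ has degree $de$, and it is invertible by \eqref{eq:res}. Hence $\tilde b_i(M)=\tilde b_{i+de}(M)$ for all $i$.
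\end{proof}

\begin{example}
We list the Bethe pairs for $M_3(2,3)$, writing $P=t^2-c$.

Suppose first that $Q=(t^2-c-\zeta)(t+y)$, where $y^2=c+\zeta'$ and $\zeta\neq\zeta'$ lie in $\mu_3$. The second condition in \eqref{eq:exchange} reads $3y^2+c=0$. This gives $12$ pairs.

Otherwise $Q(t)Q(-t)=1-P^3$. If $Q\equiv u+vt\pmod P$, the second condition reads $v(3u^2+cv^2)=0$. For $v=0$ we find $P=t^2$ and $Q=t^3\pm1$. For $v\neq0$ we find $12$ pairs, with
$$u=\pm\tfrac12,\qquad c=-\tfrac{3}{4}v^{-2},\qquad v^6-5v^3+3=0.$$

So the two schemes $\cZ(\pm1,1)$ have $26$ points in total. Each has length $\dim H^*(M_3(2,3))=13$. Thus both are reduced, in agreement with \cite{Meng}.
\end{example}

\section{Kronecker moduli of arbitrary dimension vector}

\subsection{Non-semisimplicity}
\begin{thm}\label{thm:nonss}
Assume \eqref{eq:range}. If $m$ has a divisor $\ell$ coprime to $d$ with $d+2\leq\ell\leq e/(d-1)$, then $QH^*(M_m(d,e))$ is not semisimple.
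\end{thm}

\begin{proof}
Both $e$ and $\ell$ are coprime to $d$, so we can write $e=a\ell+bd$ with integers $1\leq a\leq d-1$ and $b$. We have $b\geq0$ because $e\geq(d-1)\ell$.

We claim that $b\leq m-\ell$. If $m\geq2\ell$, then $b<e/d\leq m/2\leq m-\ell$. If $m=\ell$, then $(d-1)\ell\leq e\leq d\ell/2$, which forces $d=2$, $e=\ell$ and $b=0$.

Hence we can choose distinct $\eta_1,\dots,\eta_a\in\mu_d$ and distinct $\zeta_1,\dots,\zeta_b\in\mu_m\setminus\mu_\ell$. Put
\begin{equation}\label{eq:example}
P=t^d,\qquad Q=\prod_{i=1}^a(t^\ell-\eta_i)\prod_{j=1}^b(t^d-\zeta_j).
\end{equation}
The roots of the first product satisfy $t^d\in\mu_\ell$, and those of the second satisfy $t^d\in\mu_m\setminus\mu_\ell$. So $Q$ has $e$ distinct roots and divides $P^m-1=t^{dm}-1$.

The power $Q^m$ is a polynomial in $t^\ell$ and $t^d$. Since $\ell\geq d+2$ and $2d\geq d+2$, we have
$$Q^m=\alpha+\alpha't^d+O(t^{d+2}),\qquad\alpha\neq0.$$
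Thus $(P,Q)$ is a Bethe pair with $B'(0)=0$. Clearly $P'(0)=Q'(0)=0$. Since $Q(0)\neq0$, it follows that $A'(0)=0$ too. So $0$ is a cusp, and Proposition \ref{prop:cusp} applies.
\end{proof}

\begin{remark}
For $d=2$, the local ring at the point \eqref{eq:example} is $\C[c]/(c^{(\ell-1)/2})$, the Milnor algebra of type $A_{(\ell-1)/2}$. To see this, deform $P$ to $t^2-c$. The divisor $Q$ of $P^m-1$ deforms uniquely, and the remaining equation is $(Q(x)^m-Q(-x)^m)/x=0$, where $x^2=c$. The series
$$\log\frac{Q(x)}{Q(-x)}=2\sum_{\omega^\ell=-\eta_1}\operatorname{arcsinh}(x/\omega)$$
has order exactly $\ell$ in $x$, which gives the claim. For $M_5(2,5)$ we obtain a factor $\C[c]/(c^2)$ with $\deg c=2$. This matches the index-periodic Betti numbers $78,77,78,77,77$ computed in the appendix of \cite{GLLX}.
\end{remark}

\subsection{Dependence on the number of arrows}
A \emph{torsion coset} in a complex torus is a translate of a connected algebraic subgroup by a point of finite order. We use the following theorem of Laurent \cite{Lau}. The torsion points of a closed subvariety $Y\subset(\C^*)^N$ lie on finitely many torsion cosets contained in $Y$.

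\begin{thm}\label{thm:periodic}
Fix coprime $2\leq d<e$. There is a finite set $L$ of positive integers such that, for all sufficiently large $m$, the ring $QH^*(M_m(d,e))$ is semisimple if and only if no element of $L$ divides $m$.
\end{thm}

\begin{proof}
We first describe cusps without reference to $m$. Take $(x,y)\in\C^d\times\C^e$ with $x_i\neq y_j$ for all $i,j$, and let $P,Q$ be the monic polynomials with these roots. Let $F$ be the monic squarefree polynomial whose set of roots is $\{P(y_j)\}$. Let $H$ be the one whose set of roots is $\{Q(x_i)\}$.

Let $\Sigma$ be the set of those $(x,y)$ for which $F(P)/Q$ and $H(Q)/P$ are polynomials and the derivatives of
$$P,\qquad Q,\qquad F(P)/Q,\qquad H(Q)/P$$
have a common zero. This set is constructible and invariant under affine transformations of the line. Let $Y\subset(\C^*)^{d+e}$ be its image under the affine-invariant map
$$(x,y)\longmapsto\big(Q(x_i)/Q(x_1),\ P(y_j)/P(y_1)\big)_{i,j}.$$
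Then $Y$ is constructible and independent of $m$.

We claim that a Bethe pair with a cusp exists if and only if $Y$ contains a point of order dividing $m$. The image of $(x,y)$ has order dividing $m$ exactly when, after an affine transformation, $P$ is centered, $P(y_j)^m=1$ for all $j$, and $\alpha=Q(x_i)^m$ is independent of $i$. In that case write $u^m-1=F(u)F_1(u)$. The polynomial $F_1(P)$ is coprime to $Q$. So $Q$ divides $P^m-1$ if and only if it divides $F(P)$, and then $A=F_1(P)\cdot F(P)/Q$.

Now suppose $P'(t_0)=Q'(t_0)=0$. If $Q(t_0)\neq0$, then both $A$ and $F(P)/Q$ have derivative zero at $t_0$. If $Q(t_0)=0$, then $F_1(P)$ has nonzero value and zero derivative at $t_0$, so the two derivatives vanish together. The same argument applies to $B$ and $H(Q)/P$. This proves the claim.

Apply Laurent's theorem to the closures of the locally closed pieces of $Y$. It shows that $Y$ has the same torsion points as a finite union of sets $C\setminus D$, where $C$ is a torsion coset and $D\subsetneq C$ is closed. Write $C$ as a translate of a subtorus $C_0$, and let $\ell_C$ be its order in $(\C^*)^{d+e}/C_0$.

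If $\ell_C\nmid m$, then $C$ has no point of order dividing $m$. If $\ell_C\mid m$, it has exactly $m^{\dim C}$ such points. By Laurent's theorem again, at most $O(m^{\dim C-1})$ of them lie in $D$, and $D$ is empty when $\dim C=0$. So for large $m$, the set $C\setminus D$ has a point of order dividing $m$ if and only if $\ell_C\mid m$. By Proposition \ref{prop:cusp}, we can take $L=\{\ell_C\}$.
\end{proof}

\section{Kronecker moduli of dimension vector $(2,e)$}

In this section $d=2$, and $3\leq e\leq m$ are odd. By a \emph{place above $2$} we mean a valuation ring $\fo$ of the field $\C$ whose maximal ideal $\fm$ contains $2$. By Chevalley's extension theorem, every prime ideal of $\Z[\mu_m]$ containing $2$ is the contraction of such an $\fm$.

We need the following fact, whose proof is postponed to Section \ref{sec:lemma}. It is a version modulo $2$ of familiar results on vanishing sums of roots of unity; compare \cite{LL}.

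\begin{lemma}\label{lem:roots}
Let $m$ be odd, and let $\Xi\subset\mu_m$ be a subset such that every prime divisor $p\geq5$ of $m$ exceeds $|\Xi|$. If $\sum_{\xi\in\Xi}\xi\in\fm$ for every place above $2$, then $\Xi$ is stable under multiplication by $\mu_3$.
\end{lemma}

\subsection{A norm identity}
\begin{prop}\label{prop:norm}
Suppose that some Bethe pair has a cusp. Then there exist a nonempty subset $\Xi\subset\mu_m$ with $|\Xi|\leq e$, a number $c\in\C$, and polynomials $U,N\in\C[s]$ with $U(0)=1$, such that
\begin{equation}\label{eq:norm}
\prod_{\xi\in\Xi}(1-\xi s)=U(s)^2-s^2(s+c)^3N(s)^2 .
\end{equation}
Moreover, $c\in\fo$ and $U,N\in\fo[s]$ for every place $\fo$ above $2$.
\end{prop}

\begin{proof}
Write $P=t^2-c$ and choose $x$ with $x^2=c$. The cusp is at $t=0$, the only zero of $P'$. Fix a place $\fo$ above $2$. The objects constructed below do not depend on it.

\smallskip\noindent\textit{Step 1: removing the even factors.}
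We have
$$QA=P^m-1=\prod_{\zeta\in\mu_m}(t^2-c-\zeta),$$
and the quadratic factors are pairwise coprime. Let $Q_1$ be the product of those that divide $Q$, and $A_1$ the product of those that divide $A$. Each remaining factor contributes one linear factor to $Q$ and one to $A$. Thus
$$Q=Q_1R(t),\qquad A=(-1)^nA_1R(-t),\qquad R(t)=\prod_{k=1}^n(t+r_k),\qquad r_k^2=c+\zeta_k,$$
with distinct $\zeta_1,\dots,\zeta_n\in\mu_m$. Here $n\leq e$, and $n$ is odd because $e$ is.

The polynomials $Q_1$ and $A_1$ are even, so $Q'(0)=Q_1(0)R'(0)$ and $A'(0)=A_1(0)R'(0)$. They are also coprime, so they do not both vanish at $0$. Hence $R'(0)=0$. At most one $r_k$ can be zero, and in that case $0$ would be a simple root of $R$. Therefore all $r_k$ are nonzero, and
\begin{equation}\label{eq:sum}
\sum_{k=1}^n\frac1{r_k}=0 .
\end{equation}

\smallskip\noindent\textit{Step 2: integrality.}
Suppose $c\notin\fo$. Then $1/c\in\fm$, and so $(r_k/x)^2=1+\zeta_k/c\equiv1\pmod{\fm}$. The residue field has characteristic $2$, hence $r_k/x\equiv1$. It follows that $\sum_kx/r_k\equiv n\equiv1\pmod{\fm}$, contradicting \eqref{eq:sum}.

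So $c\in\fo$. Then $x$ and all $r_k$ lie in $\fo$ too, and we can write
$$R(t)=E(t^2)+t\,O(t^2),\qquad E,O\in\fo[w].$$
By Step 1, $O(0)=0$.

\smallskip\noindent\textit{Step 3: the polynomial $O(w)$ is divisible by $w(w-c)$.}
Suppose first that $c\neq0$. Evaluating $Q^m-\alpha=PB$ at $\pm x$ gives $Q(x)^m=Q(-x)^m=\alpha\neq0$. Since $Q_1$ is even, $\omega:=R(x)/R(-x)$ lies in $\mu_m$. We have $R(x)R(-x)=\prod_k\zeta_k$, so $R(-x)$ is a unit of $\fo$. Therefore
$$\omega-1=\frac{2x\,O(c)}{R(-x)}\in\fm .$$
As $m$ is odd, the elements of $\mu_m$ are distinct modulo $\fm$. Hence $\omega=1$ and $O(c)=0$.

Suppose now that $c=0$. Then $Q^m=\alpha+t^2B$ with $B'(0)=0$, so $Q^m$ has no terms $t$ and $t^3$. Thus $Q(t)^m\equiv Q(-t)^m\pmod{t^5}$. Since $Q(0)\neq0$, this gives $Q(t)\equiv Q(-t)$, and hence $R(t)\equiv R(-t)\pmod{t^5}$. So $w^2$ divides $O(w)$.

In both cases $O(w)=w(w-c)O_1(w)$ with $O_1\in\fo[w]$.

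\smallskip\noindent\textit{Step 4: taking the norm.}
With $w=t^2$ we have $\prod_k(r_k^2-w)=R(t)R(-t)=E(w)^2-wO(w)^2$. Substituting $w=s+c$ gives
$$\prod_{k=1}^n(\zeta_k-s)=E(s+c)^2-s^2(s+c)^3O_1(s+c)^2 .$$
In particular $E(c)^2=\prod_k\zeta_k$, so $E(c)$ is a unit of $\fo$. Dividing by $E(c)^2$ yields \eqref{eq:norm}, with $\Xi=\{\zeta_k^{-1}\}$, $U(s)=E(s+c)/E(c)$ and $N(s)=O_1(s+c)/E(c)$.
\end{proof}

\begin{remark}\label{rmk:even}
For even $m$, the congruence in Step 3 also allows $\omega=-1$. In that case $E(c)=0$ instead of $O(c)=0$, and we do not obtain \eqref{eq:norm}.
\end{remark}

\subsection{Semisimplicity of $QH^*(M_m(2,e))$}
\begin{thm}\label{thm:ss}
Let $3\leq e\leq m$ be odd. If $m$ has no divisor $\ell$ with $5\leq\ell\leq e$, then $QH^*(M_m(2,e))$ is semisimple.
\end{thm}

\begin{proof}
Suppose that it is not semisimple. Propositions \ref{prop:cusp} and \ref{prop:norm} then give an identity \eqref{eq:norm}. Write
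$$U=1+a_1s+a_2s^2+\cdots,\qquad N=b_0+b_1s+\cdots,$$
and let $\sigma_k$ be the $k$-th elementary symmetric function of $\Xi$. Comparing the coefficients of $s$, $s^2$ and $s^3$, we find
\begin{align}
-\sigma_1&=2a_1,\label{eq:s1}\\
\sigma_2&=a_1^2+2a_2-c^3b_0^2,\label{eq:s2}\\
-\sigma_3&=2(a_3+a_1a_2-c^3b_0b_1)-3c^2b_0^2.\label{eq:s3}
\end{align}

By hypothesis, every prime divisor $p\geq5$ of $m$ exceeds $e\geq|\Xi|$. By \eqref{eq:s1}, $\sigma_1\in\fm$ for every place above $2$. So Lemma \ref{lem:roots} shows that $\Xi$ is stable under $\mu_3$. Let $\Xi'\subset\mu_m$ be the set of cubes of elements of $\Xi$. Then
$$\prod_{\xi\in\Xi}(1-\xi s)=\prod_{\eta\in\Xi'}(1-\eta s^3).$$
Hence $\sigma_1=\sigma_2=0$ and $\sigma_3=\sum_{\eta\in\Xi'}\eta$.

Now \eqref{eq:s1} gives $a_1=0$, and \eqref{eq:s2} gives $c^3b_0^2=2a_2$. Thus $cb_0\in\fm$ for every place above $2$. By \eqref{eq:s3}, $\sigma_3\in\fm$ for every such place. A second application of Lemma \ref{lem:roots} shows that $\Xi'$ is stable under $\mu_3$.

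The set $\Xi$ consists of all cube roots of elements of $\Xi'$. It is therefore stable under $\mu_9$. Since it is a nonempty subset of $\mu_m$, we get $9\mid m$ and $9\leq|\Xi|\leq e$. This contradicts the hypothesis for $\ell=9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:two} and Corollary \ref{cor:prime}]
The ``if'' part of the theorem is Theorem \ref{thm:ss}. The ``only if'' part is Theorem \ref{thm:nonss} with $d=2$, since every divisor of $m$ is odd.

For the corollary, note that $\gcd(m,2(m-2))=1$, so Proposition \ref{prop:betti} applies. An odd integer $m\geq11$ has a divisor between $5$ and $m-2$ exactly when it is composite.
\end{proof}

\subsection{Proof of Lemma \ref{lem:roots}}\label{sec:lemma}
The prime $2$ is unramified in $\Z[\mu_m]$. So the hypothesis says that $\sum_{\xi\in\Xi}\xi$ vanishes in $\Z[\mu_m]/(2)$.

Let $p$ be a prime and $k\geq1$. As an abelian group, $\Z[\mu_{p^k}]$ is the quotient of the free abelian group on $\mu_{p^k}$ by the sums over the cosets of $\mu_p$. Hence, for any ring $\mathcal R$ and elements $s_\eta\in\mathcal R$,
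\begin{equation}\label{eq:cosets}
\sum_{\eta\in\mu_{p^k}}s_\eta\otimes\eta=0\ \text{ in }\ \mathcal R\otimes\Z[\mu_{p^k}]
\iff s_\eta\text{ is constant on each coset of }\mu_p .
\end{equation}

We argue by induction on the number of prime divisors $p\geq5$ of $m$.

\smallskip\noindent\textit{Case I: there is no such prime.}
If $m=1$, then $|\Xi|$ is even and at most one, so $\Xi$ is empty. If $m=3^k$ with $k\geq1$, apply \eqref{eq:cosets} with $\mathcal R=\Z/2$ to the indicator function of $\Xi$. It shows that $\Xi$ is a union of cosets of $\mu_3$.

\smallskip\noindent\textit{Case II: $m=p^km'$ with $p\geq5$, $k\geq1$ and $p\nmid m'$.}
We have $\Z[\mu_m]=\Z[\mu_{m'}]\otimes\Z[\mu_{p^k}]$. Write
$$\Xi=\bigsqcup_{\eta\in\mu_{p^k}}\eta\,\Xi_\eta,\qquad\Xi_\eta\subset\mu_{m'},$$
and let $s_\eta$ be the sum of the elements of $\Xi_\eta$ in $\mathcal R=\Z[\mu_{m'}]/(2)$. By \eqref{eq:cosets}, $s_\eta$ is constant on each coset of $\mu_p$. Since $|\Xi|<p$, each coset contains an $\eta$ with $\Xi_\eta$ empty. So all $s_\eta$ vanish. By induction every $\Xi_\eta$ is stable under $\mu_3$, and hence so is $\Xi$. \qed

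\end{document}
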